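# Optimal convex approximation of many copies of a quantum state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sacchi [Phys. Rev. A 96, 042325 (2017)] asked how well a quantum state can be imitated by mixing available states. Liang, Li and Fei [arXiv:1901.08848] completed the answer for one copy of a qubit and the six Pauli eigenstates. For $N$ copies the optimal trace distance tends to its maximum exponentially, and outside special cases the exponent has been known only as a limit of $N$-copy optimizations. We remove this limit. For every target and every finite available set, in any dimension, we give the exponent by a single-copy formula, together with explicit weights that attain it. For the Pauli eigenstates the formula is elementary on about a third of the nonstabilizer states. It is unchanged when all entangled stabilizer states are made available, and it also determines the regularized relative entropy of magic of every qubit state.

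---

In Ref. [1], a state $\rho$ on $\mathbb C^d$ is approximated by mixtures of given states $B=\{\nu_1,\dots,\nu_m\}$. The main example is the set $B_3$ of the six eigenstates of the Pauli matrices. For $N$ copies, let $\mathcal C_N$ be the convex hull of the products $\nu_{\mathbf i}=\nu_{i_1}\otimes\dots\otimes\nu_{i_N}$, and put

$$D_N(\rho)=\min_{\mu\in\mathcal C_N}\|\rho^{\otimes N}-\mu\|_1 . \tag{1}$$

Reference [2] gives $D_1$ and the optimal weights for $B_3$. Later work on one copy treats other qubit sets [3], the fidelity [4], the Hilbert–Schmidt distance in any dimension [5], and symmetric or worst-case targets [6]. The scaling of $D_N$ with $N$ was left open in Ref. [1].

The strongest general results on this scaling come from composite hypothesis testing. The decay rate of $1-D_N/2$ is a regularized Chernoff divergence, that is, a limit of optimizations over $N$-copy states [7,8]. Regularization cannot in general be dropped in such problems [7,9,10]. Beigi, Rubboli and Tomamichel [8] found a single-copy criterion for when it can. When their criterion fails, we know of no general formula for the limit.

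The difficulty already appears for $B_3$ and the Bloch vector $(1/2,1/2,1/4)$. Here $D_1=1/(4\sqrt3)$ by Ref. [2]. We show below that no approximation of the form $\mu^{\otimes N}$ has the optimal exponent for this state, so the one-copy solution cannot simply be repeated.

We now give the exponent for all $\rho$ and $B$. For $d\times d$ matrices $A\ge0$ and $X$, define

$$h(A)=\max_i\mathrm{Tr}\,\nu_iA,\qquad \|X\|_\rho^2=\mathrm{Tr}\,\rho X^\dagger X,\qquad \|X\|_B^2=h(XX^\dagger). \tag{2}$$

Call a matrix-valued function *admissible* if it is bounded and continuous on the strip $0\le\mathrm{Re}\,z\le1$ and analytic inside. For admissible $F$ and $0<t<1$, set

$$M(F)=\sup_{y\in\mathbb R}\max\{\|F(iy)\|_\rho,\ \|F(1+iy)\|_B\},\qquad q_t=\inf_{F(t)=I}M(F)^2 . \tag{3}$$

This is a convex problem that involves only one copy of the system. We also define the mixture

$$\bar\mu_N=\sum_{\mathbf i}w_{\mathbf i}\nu_{\mathbf i},\qquad w_{\mathbf i}=\frac{n_1!\cdots n_m!}{c_N\,N!},\qquad c_N=\binom{N+m-1}{m-1}, \tag{4}$$

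where $n_j$ counts the occurrences of $j$ in $\mathbf i$.

**Our main result is that, for every $\rho$ and $B$,**

$$\lim_{N\to\infty}-\frac1N\ln\Big(1-\frac{D_N}{2}\Big)=\xi:=-\ln\inf_{0<t<1}q_t,\qquad 1-\frac{D_N}{2}\le e^{-N\xi}\ \text{ for all }N. \tag{5}$$

It rests on bounds that hold for every $N$ and $0<t<1$. With $R=\rho^{\otimes N}$,

$$c_N^{-t}q_t^N\le\mathrm{Tr}\,R^{1-t}\bar\mu_N^t\le\max_{\mu\in\mathcal C_N}\mathrm{Tr}\,R^{1-t}\mu^t\le q_t^N . \tag{6}$$

The weights (4) do not depend on the target. They nevertheless attain $\xi$, because

$$1-\tfrac12\|R-\bar\mu_N\|_1\ge c_N^{-1}\big(1-\tfrac12D_N\big) \tag{7}$$

and $c_N$ is polynomial in $N$. All proofs are in the Appendix.

Equations (5) and (6) remain true if $\mathcal C_N$ is replaced by any compact convex set of states $\mathcal K_N\supseteq\mathcal C_N$ such that

$$\mathrm{Tr}\,\mu A^{\otimes N}\le h(A)^N\qquad\text{for all }\mu\in\mathcal K_N,\ A\ge0. \tag{8}$$

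For $B=B_3$, the $N$-qubit stabilizer polytope satisfies (8). Indeed, the largest overlap of a stabilizer state with a product of single-qubit states is the product of the single-qubit maxima (Ref. [11] for pure states, and Proposition 1 of Ref. [12] in general). Hence entangled stabilizer states do not improve the exponent for any qubit target.

The infimum in (3) reduces to a finite problem with a controlled error. Suppose that $\rho\ge\lambda I$ and that some mixture of $B$ is $\ge\lambda I$, with $\lambda>0$. For $\delta>0$ and an integer $L\ge1$, let $q_t^{\delta,L}$ be the value of (3) restricted to $F(z)=\sum_{|k|\le L}A_ke^{k\delta(z-t)}$. With $\theta=\min(t,1-t)$,

$$\sqrt{q_t}\le\sqrt{q_t^{\delta,L}}\le\sqrt{q_t}\;\frac{\sinh\delta}{\delta}\Big(1+\frac{2}{\delta^2\theta^2L\sqrt\lambda}\Big). \tag{9}$$

Taking $\delta=\sqrt\epsilon$, relative accuracy $O(\epsilon)$ is reached by a convex program with $O(d^2\epsilon^{-2}\theta^{-2}\lambda^{-1/2})$ unknowns. No tensor power appears in it.

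We now return to $B_3$. After a Clifford rotation, the Bloch vector $\mathbf r$ of $\rho$ has nonnegative components. Write $s=r_x+r_y+r_z$. The problem has an elementary solution in four cases.

*i)* If $s\le1$, then $\rho\in\mathcal C_1$ [1,2], and $D_N=0$.

*ii)* Suppose that $|\mathbf r|<1$ and

$$s>1,\qquad 4|\mathbf r|^2-s^2\le1. \tag{10}$$

Put $b=\operatorname{artanh}|\mathbf r|$, and define $\beta=\beta(t,x)\ge0$ by

$$\cosh[(1-t)\beta]=\cosh[(1-t)b]\cosh(tx)-\frac{s}{\sqrt3\,|\mathbf r|}\sinh[(1-t)b]\sinh(tx).$$

Then

$$e^{-\xi}=\min_{0<t<1,\ x\ge0}\Big(\frac{\cosh\beta}{\cosh b}\Big)^{1-t}\Big(\cosh x+\frac{\sinh x}{\sqrt3}\Big)^{t}. \tag{11}$$

Unless $r_x=r_y=r_z$, every approximation $\mu^{\otimes N}$ with $\mu\in\mathcal C_1$ has an exponent strictly larger than $\xi$, and is therefore exponentially worse.

*iii)* If $\rho$ is pure, then $e^{-\xi}=(1+\max_ir_i)/2$. This case also follows from Refs. [7,11].

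*iv)* Let $\mathbf r=r\mathbf n$, with $\mathbf n=(1,1,1)/\sqrt3$ or $(1,1,0)/\sqrt2$ and $r>n_x$. Put $p=(1+r)/2$ and $f=(1+n_x)/2$. Then the distance (1) is, for every $N$,

$$D_N=\sum_{k=0}^N\binom Nk\big|p^k(1-p)^{N-k}-f^k(1-f)^{N-k}\big|. \tag{12}$$

For $N=1$ this gives $r-n_x$, in agreement with Ref. [2].

The region (10) is an ellipsoidal cap standing on the circle inscribed in a face of the octahedron $\mathcal C_1$. It contains the example above. Each of the eight caps lies in its own octant and has volume $\frac\pi4\int_{1/\sqrt3}^1(1-z^2)\,dz$. Together they fill a fraction $\frac{\pi}{\pi-1}\big(1-\frac{4}{3\sqrt3}\big)\approx0.34$ of the states outside the octahedron.

The same function $q_t$ solves the approximation problem for the relative entropy $S(\rho\|\mu)=\mathrm{Tr}\,\rho(\ln\rho-\ln\mu)$. Let $S_N=\min_{\mu\in\mathcal K_N}S(R\|\mu)$. If some mixture of $B$ has full rank, then

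$$\lim_{N\to\infty}\frac{S_N}{N}=\lim_{t\downarrow0}\Big(-\frac1t\ln q_t\Big). \tag{13}$$

For the stabilizer polytope, the left side is the regularized relative entropy of magic. The relative entropy of magic is additive on the symmetry axes [12] and nonadditive for a large class of qubit states off them [13]. Equation (13) gives its regularization for all qubit states. In case *ii)*, with $p=(1+s/\sqrt3)/2$ and $f=(1+1/\sqrt3)/2$, we obtain the closed form

$$0\le S_N-N\Big[p\ln\frac pf+(1-p)\ln\frac{1-p}{1-f}\Big]\le\ln(N+1). \tag{14}$$

To summarize, we have extended the one-copy solution of Refs. [1,2] to the exact many-copy exponent, for all targets, all finite available sets and all dimensions. We have not determined the subexponential factor in $1-D_N/2$. For qubits outside the four cases, $\xi$ is given by (3) and (5) rather than by an elementary expression.

Several ingredients are due to others. The quantity $\sqrt{q_t}$ is Calderón's complex interpolation norm [14] of the identity matrix, and interpolating between norms built from $X^\dagger X$ and $XX^\dagger$ is an idea of Pisier [15]. The weights (4) are the standard uniform mixture over types. The blocking argument in part (3) of the Appendix is also behind the regularized formulas of Refs. [7,8]. The proof of (13) follows the measurement approach of Refs. [9,16]. Condition (18) is close in form to the criterion of Ref. [8], although here it is used where additivity fails. Phase averaging was used to show nonadditivity in Ref. [9], and a composite problem governed by the reverse sandwiched Rényi divergence is solved in Ref. [17]. To our knowledge, the identification of the regularized quantities with (3), and the formulas (9), (11) and (14), are new.

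## Appendix

Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm, so that $\|X\|_\rho=\|X\rho^{1/2}\|_2$ and $\|X\|_B=\max_i\|\nu_i^{1/2}X\|_2$. We use three standard results.

* *Three-lines theorem.* If $\Phi$ is admissible and $\|\Phi(j+iy)\|_2\le a_j$ for $j=0,1$ and all $y$, then $\|\Phi(t)\|_2\le a_0^{1-t}a_1^t$.

* *Calderón duality* [14]. Given two norms on a finite-dimensional complex space, let $\|v\|_t$ be the infimum of $\max_j\sup_y\|F(j+iy)\|_{(j)}$ over admissible $F$ with $F(t)=v$. The dual of $\|\cdot\|_t$ is the norm built in the same way from the two dual norms. The usual requirement that $F$ vanish at infinity is immaterial, as multiplication by $e^{\epsilon(z-t)^2}$ shows.

* *Quantum Chernoff theorem* [18]. For states $\mu,\mu'$, let
$$E(\mu,\mu')=1-\tfrac12\|\mu-\mu'\|_1=\min_{0\le\Lambda\le I}\big[\mathrm{Tr}\,\mu(I-\Lambda)+\mathrm{Tr}\,\mu'\Lambda\big].$$
Then $E(\mu,\mu')\le\mathrm{Tr}\,\mu^{1-t}\mu'^{\,t}$, and $E(\mu^{\otimes k},\mu'^{\otimes k})^{1/k}\to\inf_{0<t<1}\mathrm{Tr}\,\mu^{1-t}\mu'^{\,t}$.

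A permutation-invariant distribution gives each string $\mathbf i$ probability at most $n_1!\cdots n_m!/N!=c_Nw_{\mathbf i}$. Therefore

$$\mu\le c_N\bar\mu_N\quad\text{for every mixture }\mu\text{ with permutation-invariant weights.} \tag{15}$$

**(1) Upper bound in (6).** The set $\mathcal C_N$ satisfies (8), so we treat a general $\mathcal K_N$. Take $\mu\in\mathcal K_N$ and an admissible $F$ with $F(t)=I$. With powers taken on the support, put

$$\Phi(z)=\mu^{z/2}F(z)^{\otimes N}R^{(1-z)/2}.$$

Imaginary powers are contractions, so $\|\Phi(iy)\|_2\le\|F(iy)\|_\rho^N$. By (8),

$$\|\Phi(1+iy)\|_2^2\le\mathrm{Tr}\,\mu\,(FF^\dagger)^{\otimes N}\le\|F(1+iy)\|_B^{2N}.$$

The three-lines theorem gives $\mathrm{Tr}\,R^{1-t}\mu^t=\|\Phi(t)\|_2^2\le M(F)^{2N}$. Now take the infimum over $F$.

**(2) Lower bound in (6).** We may assume that $\rho$ and all $\nu_i$ are invertible. Indeed, the argument below does not use their normalization, adding $\epsilon I$ to each of them can only increase $q_t$, and $\mathrm{Tr}\,R^{1-t}\bar\mu_N^t$ is continuous as $\epsilon\to0$.

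Use the pairing $\mathrm{Tr}\,GX$. The dual of $\|\cdot\|_\rho$ is $\|\rho^{-1/2}G\|_2$. The dual unit ball of $\|\cdot\|_B$ is the convex hull of the matrices $Y\nu_i^{1/2}$ with $\|Y\|_2\le1$.

Let $G=\sum_ip_iY_i\nu_i^{1/2}$ be a point of this ball, and put $\mu_p=\sum_ip_i\nu_i$. For every $X$,

$$|\mathrm{Tr}\,GX|\le\sum_ip_i\|\nu_i^{1/2}X\|_2\le\|\mu_p^{1/2}X\|_2 .$$

Hence $\|G\mu_p^{-1/2}\|_2\le1$. By (15), $\bar\mu_N^{-1}\le c_N(\mu_p^{-1})^{\otimes N}$. Every $G$ in the dual ball therefore satisfies

$$\|G^{\otimes N}\bar\mu_N^{-1/2}\|_2^2\le c_N . \tag{16}$$

By Calderón duality, $q_t=\sup|\mathrm{Tr}\,G(t)|^2$. The supremum runs over admissible $G$ such that $\|\rho^{-1/2}G(iy)\|_2\le1$ and $G(1+iy)$ lies in the dual ball of $\|\cdot\|_B$, for all $y$. For such a $G$, put

$$\Psi(z)=R^{-(1-z)/2}G(z)^{\otimes N}\bar\mu_N^{-z/2}.$$

Then $\|\Psi(iy)\|_2\le1$, and $\|\Psi(1+iy)\|_2^2\le c_N$ by (16). Thus $\|\Psi(t)\|_2^2\le c_N^t$. The Cauchy–Schwarz inequality gives

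$$|\mathrm{Tr}\,G(t)|^{2N}=\big|\mathrm{Tr}\,\Psi(t)\bar\mu_N^{t/2}R^{(1-t)/2}\big|^2\le c_N^t\,\mathrm{Tr}\,R^{1-t}\bar\mu_N^t .$$

Taking the supremum over $G$ proves (6). Since $\ln\mathrm{Tr}\,R^{1-t}\bar\mu_N^t$ is convex in $t$, it also follows that $\ln q_t$ is convex.

**(3) Proof of (5) and (7).** For every $\mu\in\mathcal K_N$ and every $t$ we have $E(R,\mu)\le q_t^N$. This is the inequality in (5).

For the converse, fix $n$ and let $k=\lceil N/n\rceil$. The marginal of $\bar\mu_n^{\otimes k}$ on $N$ systems lies in $\mathcal C_N$, and the partial trace does not increase the trace distance. Hence $1-D_N/2\ge E(\rho^{\otimes nk},\bar\mu_n^{\otimes k})$. The Chernoff theorem and (6) give

$$\limsup_{N\to\infty}-\frac1N\ln\Big(1-\frac{D_N}2\Big)\le-\frac1n\ln\inf_t\mathrm{Tr}\,(\rho^{\otimes n})^{1-t}\bar\mu_n^t\le\xi+\frac{\ln c_n}{n}.$$

Letting $n\to\infty$ proves (5).

By convexity, (1) has an optimizer $\mu$ with permutation-invariant weights. Equation (15) and the variational form of $E$ give $E(R,\mu)\le c_NE(R,\bar\mu_N)$, which is (7).

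**(4) Proof of (9).** We use the classical periodization of Lewitan followed by a Fejér mean. Let $T=2\pi/\delta$ and $\varphi(\zeta)=\int_{-1/2}^{1/2}e^{\delta\zeta u}du$. Then $\varphi(0)=1$, and $\varphi(inT)=0$ for integers $n\ne0$. For $|\mathrm{Re}\,\zeta|\le1$, Parseval's identity gives

$$\sum_n|\varphi(\zeta+inT)|^2=\int_{-1/2}^{1/2}e^{2\delta u\,\mathrm{Re}\,\zeta}du\le\frac{\sinh\delta}{\delta}.$$

Given an admissible $F$ with $F(t)=I$, put

$$F_1(z)=\sum_n\varphi(z-t+inT)^2F(z+inT).$$

This function is admissible, has period $iT$, and satisfies $F_1(t)=I$. Also $M(F_1)\le a:=M(F)\sinh\delta/\delta$.

Expand $F_1=\sum_kA_ke^{k\delta(z-t)}$. Both norms in (2) lie between $\sqrt\lambda\|X\|_2$ and $\|X\|_2$. Computing $A_k$ on $\mathrm{Re}\,z=1$ for $k>0$, and on $\mathrm{Re}\,z=0$ for $k<0$, gives $\|A_k\|_2\le a\lambda^{-1/2}e^{-|k|\delta\theta}$.

The Fejér mean $F_2=\sum_{|k|\le L}(1-|k|/L)A_ke^{k\delta(z-t)}$ is an average of vertical translates of $F_1$, so $M(F_2)\le a$. Moreover,

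$$\|I-F_2(t)\|_2\le\frac1L\sum_k|k|\,\|A_k\|_2\le\frac{a}{2L\sqrt\lambda\,\sinh^2(\delta\theta/2)}\le\frac{2a}{\delta^2\theta^2L\sqrt\lambda}.$$

The function $F_2+I-F_2(t)$ is feasible for $q_t^{\delta,L}$, and (9) follows.

**(5) Explicit optimizers of (3).** Let $\rho>0$ and $\omega>0$. Put

$$\tau=(\omega^{-t/2}\rho^{1-t}\omega^{-t/2})^{1/(1-t)},\qquad Z=\mathrm{Tr}\,\tau,\qquad h=h(\omega).$$

We claim that

$$q_t\le Z^{1-t}h^t, \tag{17}$$

with equality whenever

$$\mu(y):=\frac hZ\,\omega^{-(1-iy)/2}\,\tau\,\omega^{-(1+iy)/2}\in\mathcal C_1\quad\text{for all real }y. \tag{18}$$

Write the polar decomposition $\omega^{-t/2}\rho^{(1-t)/2}=\tau^{(1-t)/2}U$. The function

$$F(z)=(Z/h)^{(z-t)/2}\,\omega^{z/2}\tau^{(1-z)/2}U\rho^{-(1-z)/2}$$

has $F(t)=I$ and $\|F(iy)\|_\rho^2=\|F(1+iy)\|_B^2=Z^{1-t}h^t$. This proves (17).

Now assume (18). Let $G(z)=\rho^{(1-z)/2}U^\dagger\tau^{(1+z)/2}\omega^{-z/2}$, so that $\mathrm{Tr}\,G(t)=Z$. Take any admissible $F$ with $F(t)=I$. On the line $z=iy$,

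$$|\mathrm{Tr}\,GF|\le\|\rho^{-1/2}G\|_2\,\|F\|_\rho\le Z^{1/2}M(F).$$

On the line $z=1+iy$,

$$|\mathrm{Tr}\,GF|\le Z^{1/2}\|\tau^{1/2}\omega^{-(1+iy)/2}F\|_2=Zh^{-1/2}\big(\mathrm{Tr}\,\mu(y)FF^\dagger\big)^{1/2}\le Zh^{-1/2}M(F).$$

The three-lines theorem for $\mathrm{Tr}\,GF$ gives $Z\le Z^{(1+t)/2}h^{-t/2}M(F)$. That is, $M(F)^2\ge Z^{1-t}h^t$.

**(6) The qubit cases.** *Case ii).* Let $\sigma_{\mathbf n}=(\sigma_x+\sigma_y+\sigma_z)/\sqrt3$, and work in its eigenbasis. Put $f=(1+1/\sqrt3)/2$. For a $2\times2$ matrix $A>0$, define

$$\kappa(A)=|A_{12}|/\sqrt{\det A}.$$

This quantity is unchanged by $A\mapsto\Delta A\Delta^\dagger$ for invertible diagonal $\Delta$. We have $\kappa(\rho)^2=(|\mathbf r|^2-s^2/3)/(1-|\mathbf r|^2)$, so the second condition in (10) says that $\kappa(\rho)^2\le1/3$.

A state with diagonal $(f,1-f)$ lies in the plane of the face $s=1$. If its distance from the center of the face is $\ell$, then $\kappa^2=\ell^2/(2/3-\ell^2)$. The face has inradius $1/\sqrt6$. Hence

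$$\text{a state with diagonal }(f,1-f)\text{ and }\kappa^2\le1/3\text{ lies in }\mathcal C_1. \tag{19}$$

Fix $t$ and take $\omega=e^{x\sigma_{\mathbf n}}$ with $x\ge0$. Then

$$h=fe^x+(1-f)e^{-x}=\cosh x+\frac{\sinh x}{\sqrt3}.$$

The matrix $(2\cosh b)^{1-t}\tau^{1-t}$ has determinant $1$ and trace $2\cosh[(1-t)\beta]$. So $\tau$ has eigenvalues $e^{\pm\beta}/(2\cosh b)$, and $Z=\cosh\beta/\cosh b$.

Let $g(x)=(1-t)\ln Z+t\ln h$. Differentiating $Z$ gives $Z'=-\frac t{1-t}\mathrm{Tr}\,\sigma_{\mathbf n}\tau$, and so

$$g'=t\Big(\frac{h'}h-\frac{\mathrm{Tr}\,\sigma_{\mathbf n}\tau}Z\Big).$$

We have $g(0)=0$, $g'(0)=t(1-s)/\sqrt3<0$, and $g\to\infty$ as $x\to\infty$. Thus $g$ has a negative minimum at some $x>0$.

At this minimum, $g'=0$ gives $\tau_{11}=Zfe^x/h$ and $\tau_{22}=Z(1-f)e^{-x}/h$. Hence $\mu(y)$ has diagonal $(f,1-f)$. Also $g<0$ and $h\ge1$ force $Z<1$, that is, $\beta<b$.

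If $A$ has eigenvalue ratio $e^{2u}$, then $\kappa(A)=\psi(u)\kappa(A^{1-t})$, where $\psi(u)=\sinh u/\sinh[(1-t)u]$. The function $\psi$ is increasing because $u\coth u$ is. Since $\kappa(\tau^{1-t})=\kappa(\rho^{1-t})$, we obtain

$$\kappa(\mu(y))=\kappa(\tau)=\frac{\psi(\beta)}{\psi(b)}\,\kappa(\rho)\le\kappa(\rho).$$

By (19), condition (18) holds. Therefore $q_t=\min_{x\ge0}e^{g(x)}$.

Finally, $q_t\ge\mathrm{Tr}\,\rho^{1-t}(I/2)^t$, and the right side tends to $1$ at both ends of $(0,1)$. Since $\ln q_t$ is convex and negative, its infimum is attained. This proves (11).

For the last claim of case *ii)*, take the optimal $t$ and $x$, and let $\mu\in\mathcal C_1$. Hölder's inequality and the Araki–Lieb–Thirring inequality [19] give

$$\mathrm{Tr}\,\rho^{1-t}\mu^t\le Z^{1-t}\Big[\mathrm{Tr}\,(\omega^{t/2}\mu^t\omega^{t/2})^{1/t}\Big]^t\le Z^{1-t}(\mathrm{Tr}\,\omega\mu)^t\le e^{-\xi}.$$

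If $\mu^{\otimes N}$ has exponent $\xi$, the Chernoff theorem forces equality throughout. The first equality gives $\omega^{t/2}\mu^t\omega^{t/2}\propto\tau^t$, so $\mu>0$. For positive definite matrices and $0<t<1$, the second equality holds only if $[\omega,\mu]=0$ [19]. Then $\tau$, and hence $\rho$, commutes with $\omega$. Since $x>0$, this means $r_x=r_y=r_z$.

*Case iii).* For pure $R$ we have $\mathrm{Tr}\,R\mu\le\mathrm{Tr}\,R\mu^t\le(\mathrm{Tr}\,R\mu)^t$. So (6) gives $h(\rho)\le q_t\le h(\rho)^t$. Let $t\to1$.

*Case iv).* The state $\mu$ with Bloch vector $n_x\mathbf n$ lies in $\mathcal C_1$, and $\|R-\mu^{\otimes N}\|_1$ equals the right side of (12). This value is attained by measuring every copy along $\mathbf n$ and accepting when the number of outcomes $+1$ exceeds a threshold. Each state of $B_3$ gives $+1$ with probability at most $f$. So no state of $\mathcal C_N$ is accepted more often than $\mu^{\otimes N}$, and none is closer to $R$.

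**(7) Proof of (13) and (14).** Jensen's inequality gives $S(R\|\mu)\ge-t^{-1}\ln\mathrm{Tr}\,R^{1-t}\mu^t$. Hence $S_N/N\ge-t^{-1}\ln q_t$ for all $N$ and $t$.

For the converse, fix $N$, and note that $\bar\mu_N>0$ by (15). Let $\mathcal P$ be the pinching onto the eigenspaces of $\bar\mu_N$. By Schur–Weyl duality, their number $v_N$ is polynomial in $N$. The pinching inequality $R\le v_N\mathcal P(R)$ [20] gives $S(R\|\mathcal P(R))\le\ln v_N$. The operator $\Omega=\frac12\big(I+\mathcal P(R)\bar\mu_N^{-1}\big)>0$ therefore satisfies

$$\mathrm{Tr}\,R\ln\Omega\ge S(R\|\bar\mu_N)-\ln(2v_N)\ge S_N-\ln(2v_N).$$

It is permutation invariant and has $\mathrm{Tr}\,\bar\mu_N\Omega=1$. Each type has weight $1/c_N$ in (4), so $\mathrm{Tr}\,\nu_{\mathbf i}\Omega\le c_N$ for all $\mathbf i$.

Measure $\Omega$ on each of $k$ blocks of $N$ copies. A measurement cannot decrease $\mathrm{Tr}\,\mu^{1-t}\mu'^{\,t}$, so Hölder's inequality gives

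$$\mathrm{Tr}\,(R^{\otimes k})^{1-t}\bar\mu_{Nk}^t\le\big(\mathrm{Tr}\,R\,\Omega^{-t/(1-t)}\big)^{k(1-t)}c_N^{kt}.$$

Apply (6), let $k\to\infty$, and then let $t\to0$. The result is

$$N\liminf_{t\downarrow0}\big(-t^{-1}\ln q_t\big)\ge\mathrm{Tr}\,R\ln\Omega-\ln c_N\ge S_N-\ln(2v_Nc_N).$$

Together with the first bound, this proves (13).

For (14), take $\omega=\mathrm{diag}\big(p/f,\ (1-p)/(1-f)\big)$ in the eigenbasis of $\sigma_{\mathbf n}$, and put $W=\omega^{\otimes N}$. Since $p>f$, we have $h(\omega)=1$. The bracket in (14) equals $\mathrm{Tr}\,\rho\ln\omega$. Measuring $W$ and using (8) gives, for every $\mu\in\mathcal K_N$,

$$S(R\|\mu)\ge\mathrm{Tr}\,R\ln W-\ln\mathrm{Tr}\,\mu W\ge N\,\mathrm{Tr}\,\rho\ln\omega .$$

Conversely, the states $\omega^{-(1-iy)/2}\rho\,\omega^{-(1+iy)/2}$ have diagonal $(f,1-f)$ and the same $\kappa$ as $\rho$. They lie in $\mathcal C_1$ by (19). The average of their $N$th tensor powers over one period in $y$ is $\mu=W^{-1}\mathcal Q(R)\in\mathcal C_N$, where $\mathcal Q$ is the pinching onto the $N+1$ eigenspaces of $W$. Therefore

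$$S(R\|\mu)=\mathrm{Tr}\,R\ln W+S(R\|\mathcal Q(R))\le N\,\mathrm{Tr}\,\rho\ln\omega+\ln(N+1),$$

which proves (14).
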